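\documentclass[11pt,a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\PDA}[1]{\mathsf{PDA}_{#1}}
\newcommand{\PDAl}[1]{\mathsf{PDA}^{\lambda}_{#1}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\tim}{\mathsf{time}}
\newcommand{\Cone}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Silent Transitions in Higher-Order Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every pushdown automaton is equivalent to one that reads an input symbol in
each step. We ask whether the same is true of higher-order pushdown automata,
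whose storage is a nested stack of stacks.

We show that it fails at every order $k\ge 2$ and that raising the order does
not help. There is a single indexed language for which every nondeterministic
automaton of order $k$ needs $m^{k/(k-1)}$ steps on inputs of length $m$, up
to a polylogarithmic factor.

On the other hand, for every $d\ge 1$, each language of order $k$ is accepted
in $O(m^{1+1/d})$ steps by an automaton of order $d(k-1)+1$. For the indexed
languages, the two exponents agree at every order.
\end{abstract}

\section{Introduction}
A transition of a one-way automaton is \emph{silent} if it reads no input.
Zetzsche~\cite{Zetzsche2013} asked which storage mechanisms allow such
transitions to be removed, and answered the question for two classes of
mechanisms built from stacks and counters. That paper also lists higher-order
pushdown automata among the models of interest, but its results do not cover
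them. Here, we settle the question for these automata.

The case deserves attention for two reasons. First, these automata, introduced
by Maslov~\cite{Maslov1976}, define one of the central hierarchies of language
theory. Order~$1$ yields the context-free languages, order~$2$ yields Aho's
indexed languages~\cite{Aho1968}, and the further orders correspond to the OI
hierarchy and to safe recursion schemes
\cite{DammGoerdt1986,KnapikNiwinskiUrzyczyn2002}. Removing silent transitions
would extend the Greibach normal form to this hierarchy.

Second, silent steps are the usual way in which such an automaton consults its
storage: it copies a stack, digs into the copy, and then discards it. Already
at order~$2$, the shortest accepting runs of a given automaton can be
exponentially long. One would like to know how much of this work is forced by
the accepted language.

Silent transitions can be removed from ordinary pushdown automata
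\cite{Greibach1965} and from blind counter automata \cite{Greibach1978}, and
more generally from all storages obtained by repeatedly building stacks and
adding blind counters \cite{Zetzsche2013}. They cannot be removed from
partially blind counter automata \cite{Greibach1978,Jantzen1979}. The proofs of
this last fact, and of its extension in \cite{Zetzsche2013}, use that only
polynomially many configurations are reachable in real time. They do not apply
to a storage that can hold its entire input. The classical real-time lower
bounds for tapes, such as Rosenberg's \cite{Rosenberg1967}, rely on determinism.

For higher orders, there are upper bounds on simulations by Turing machines.
Indexed languages are context-sensitive \cite{Aho1968} and in $\mathsf{NP}$
\cite{Rounds1973}, and Inaba and Maneth \cite{InabaManeth2008} extended both
facts to all orders. These results do not bound the number of steps of the
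automata themselves. To our knowledge, whether silent transitions can be
removed has been open for every order $k\ge 2$.

We make two contributions. The first is a lower bound. We exhibit one indexed
language that no nondeterministic higher-order pushdown automaton, of whatever
order, accepts in real time or even in linear time. The second is an upper
bound. Quadratic time always suffices without changing the order, and the
exponent can be brought arbitrarily close to~$1$ by raising the order.
Together, these bounds determine the optimal exponent for the indexed
languages at each order.

Section~\ref{sec:notions} introduces the model. Section~\ref{sec:results}
states the results and outlines the proofs. Sections~\ref{sec:ascents},
\ref{sec:schemes}, and~\ref{sec:cones} develop tools for cutting runs apart and
reassembling them. In Section~\ref{sec:silent}, we use these tools to prove the
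main theorems.

\section{Basic Notions}\label{sec:notions}
The empty word is written $\lambda$. Logarithms are to base~$2$.

\paragraph{Stacks}
Fix $k\ge 1$ and an alphabet $\Gamma$. A \emph{$0$-stack} is a symbol of
$\Gamma$. For $j\ge 1$, a \emph{$j$-list} is a finite sequence of
$(j-1)$-stacks, and a \emph{$j$-stack} is a nonempty $j$-list. The last element
of a stack is its top. We write a $k$-stack as
\[ (s_k,\ldots,s_1,a), \]
where $a$ is the topmost symbol and the $j$-list $s_j$ is the topmost $j$-stack
without its last element. We call $s_j$ the content of \emph{register~$j$}.
Thus, the topmost $j$-stack is given by $a$ and the registers $1,\ldots,j$. The
operations are the following, for $b\in\Gamma$ and $1\le j\le k$.
\begin{itemize}
\item $\rew_b$ replaces $a$ with $b$.
\item $\push_j$ appends a copy of the topmost $(j-1)$-stack to $s_j$.
\item $\pop_j$ is defined if $s_j$ is nonempty. It removes the last element of
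$s_j$ and makes it the topmost $(j-1)$-stack. This overwrites $a$ and the
registers below~$j$.
\end{itemize}
These are the usual operations: $\push_j$ duplicates and $\pop_j$ deletes the
top element of the topmost $j$-stack. We call $j$ their \emph{level}.

\paragraph{Automata}
An \emph{automaton of order $k$} has a finite set of states, an initial state,
a set of final states, an input alphabet $X$, and finitely many edges
$(p,a,x,\mathsf{op},q)$ with $x\in X\cup\{\lambda\}$. Such an edge can be used
in state $p$ when the top symbol is $a$. It reads $x$, applies the operation
$\mathsf{op}$, and leads to state~$q$. A \emph{configuration} is a state
together with a $k$-stack. The \emph{initial} one has the initial state, a
fixed top symbol, and empty registers. A \emph{run} is a sequence of steps
starting in any configuration. It is \emph{silent} if it reads $\lambda$, and
\emph{accepting} if it leads from the initial configuration to a final state.

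By $\tim_A(m)$ we denote the least $t$ such that each word of length at most
$m$ accepted by $A$ has an accepting run with at most $t$ steps. Only the best
run counts, which makes lower bounds on $\tim_A$ as strong as possible.

In a \emph{$\lambda$-free} automaton, every edge reads a letter, and we allow
it to apply a finite sequence of operations. Splitting the edges yields an
automaton in the above sense that runs in linear time. We write $\PDAl{k}$ and
$\PDA{k}$ for the classes of languages accepted by arbitrary and by
$\lambda$-free automata of order~$k$, respectively. Again by splitting edges,
we assume for automata in the above sense that each edge that reads a letter
applies a rewrite operation. This at most doubles the time.

\paragraph{Records}
We need to tell apart equal elements of a register. We therefore regard
register~$j$ as a list of \emph{records of level $j$}, each of which has an
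identity. A step $\push_j$ creates a new record and stores in it the top symbol
and the current lists of records in the registers below~$j$. A step $\pop_j$
removes the last record of register~$j$ and restores what is stored in it. The
elements present at the start of a run count as pairwise distinct records.

Whenever a record occurs in a list, it is preceded by the list to which it was
first appended. Hence, \emph{after $\pop_j$ removes a record created in the
run, the top symbol and the registers $1,\ldots,j$ are as they were just before
this record was created}. A removed record can come back, but only through a
pop of higher level.

\paragraph{Regular sets of stacks}
We identify stacks and lists with words by enclosing each $j$-stack, $j\ge 1$,
in brackets $[_j$ and $]_j$. Regularity of a set of stacks then has its usual
meaning for words \cite{BouajjaniMeyer2004}. We use the following result of
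Hague and Ong \cite{HagueOng2008}.

\begin{theorem}[Hague and Ong]\label{thm:pre}
Let $p$ and $q$ be states of an automaton of order $k$, and let $C$ be a
regular set of $k$-stacks. Then the set of $k$-stacks $s$ such that some run
leads from $(p,s)$ to a configuration $(q,s')$ with $s'\in C$ is regular.
\end{theorem}

\section{Results}\label{sec:results}

\paragraph{The dictionary language}
A \emph{table} is a word in $\#(\{0,1\}^*\#)^*$. A word $u\in\{0,1\}^*$ is an
\emph{entry} of a table if $\#u\#$ is a factor of it. Let
\[ D=\{x\$y \mid \text{$x$ and $y$ are tables and each entry of $y$ is an entry of $x$}\}. \]
We think of $x$ as a dictionary and of the entries of $y$ as \emph{queries}.
Similar languages are used in the deterministic lower bounds of
\cite{Rosenberg1967}.

The language $D$ is in $\PDAl{2}$, that is, it is indexed. The automaton
guesses $x$ and writes it onto its $1$-stack with the first letter on top. It
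copies this stack, pops the copy while comparing it with the input, and
discards the copy. For each query, it makes a fresh copy and pops silently down
to a guessed $\#$. It then compares the next entry with the query and discards
the copy.

\paragraph{Main results}
Our first main result says that the silent search cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $k\ge 2$. Every automaton $A$ of order $k$ that accepts $D$ satisfies
\[ \tim_A(m)=\Omega\left(\frac{m^{k/(k-1)}}{(\log m)^5}\right). \]
\end{theorem}

\begin{corollary}\label{cor:removal}
For $k\ge 1$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\PDA{k}=\PDAl{k}$.
\item Each language in $\PDAl{k}$ is accepted by a $\lambda$-free automaton of some order.
\item Each language in $\PDAl{k}$ is accepted in linear time by an automaton of some order.
\item $k=1$.
\end{enumerate}
\end{corollary}

It follows that silent transitions cannot be removed from one-way stack
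automata \cite{GinsburgGreibachHarrison1967} or checking automata
\cite{Greibach1969} either. Both models accept $D$, and order~$2$ simulates
them with constant overhead: moving the head down the stack is $\push_2$
followed by $\pop_1$, and moving it up is $\pop_2$.

Our second main result limits the number of silent steps that can be necessary.

\begin{theorem}\label{thm:upper}
Let $k,d\ge 1$. Each language in $\PDAl{k}$ is accepted in time $O(m^{1+1/d})$
by an automaton of order $d(k-1)+1$.
\end{theorem}

Taking $d=1$ shows that quadratic time suffices at the original order. For the
indexed languages, the two theorems meet (see Table~\ref{tab:bounds}).

\begin{corollary}\label{cor:indexed}
For each $k\ge 2$, every indexed language is accepted in time $O(m^{k/(k-1)})$
by an automaton of order $k$, and the exponent cannot be lowered.
\end{corollary}

Thus, every additional order brings a polynomial speed-up, and linear time is
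never reached. We leave open whether the exponent in Theorem~\ref{thm:upper} is
also optimal for languages of order $k\ge 3$.

\begin{table}
\begin{center}
\begin{tabular}{lccc}\toprule
Languages & Order of automaton & Sufficient time & Necessary time\\\midrule
Context-free & $1$ & real time \cite{Greibach1965} & \\
Indexed & $2$ & $m^2$ & $m^2$\\
Indexed & $3$ & $m^{3/2}$ & $m^{3/2}$\\
Indexed & $k\ge 2$ & $m^{k/(k-1)}$ & $m^{k/(k-1)}$\\
$\PDAl{k}$, $k\ge 3$ & $k$ & $m^2$ & $m^{k/(k-1)}$\\\bottomrule
\end{tabular}
\end{center}
\caption{Worst-case time. The last column omits polylogarithmic factors.}
\label{tab:bounds}
\end{table}

\paragraph{Key technical ingredients}
It is easy to see that $R$ consecutive steps inspect only a small part of the
stack. This alone proves nothing. A nondeterministic automaton may guess all
queries in advance and arrange its stack to suit them, even before it has read
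the dictionary. We have to show that such preparations do not pay off.

First, we consider two simple kinds of runs, \emph{ascents} and
\emph{descents}. They are close to the upper runs and returns of Parys
\cite{Parys2012}. We show that their possible effects depend only on finitely
much information about the stack (Lemma~\ref{lemma:imitate}).

Second, we refine any division of a run into a division into ascents and
descents, with only a constant factor more pieces. The finite information about
these pieces forms a \emph{scheme}, from which a run can be rebuilt. Compressing
irrelevant parts of the storage is an idea of Aho \cite{Aho1968} and of Inaba
and Maneth \cite{InabaManeth2008}. Cutting a computation into blocks and
studying their dependencies goes back to Hopcroft, Paul, and Valiant
\cite{HopcroftPaulValiant1977}. Theorem~\ref{thm:upper} follows by letting an
automaton guess a scheme and use its additional levels to skip over parts of
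the stack.

Third, if the pieces have at most $R$ steps, then a typical piece depends on a
\emph{cone} of only $O(R^{k-1})$ pieces. Our main tool,
Lemma~\ref{lemma:transplant}, transplants a piece into any other run that has a
cone of the same shape. It does so without disturbing the dictionary read by
that run.

Finally, we count. Because of transplantation, all queries that a given shape
can produce must be entries of the dictionary. A small shape has a short
description, so it cannot produce half of a random dictionary. Hence, the
scheme of a fast run would reveal one bit about at least half of the queries,
and the scheme is too short for this.

\section{Ascents and Descents}\label{sec:ascents}
In this and the next two sections, $A$ is a fixed automaton of order~$k$.
Constants hidden in $O(\cdot)$ depend only on $A$.

\begin{definition}
Let $0\le j\le k$. A run is a \emph{$j$-ascent} if, for each $i>j$, the list of
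records in register~$i$ at its start is a prefix of the list at its end. The
remaining suffix is the \emph{$i$-th increment} of the run.

Let $j\ge 1$ and suppose that register~$j$ holds $by$ at the start, where $y$
is nonempty. A \emph{$j$-descent over $y$} is a $j$-ascent whose last step is a
$\pop_j$ that removes the first record of~$y$. A \emph{$j$-return} is a step
$\push_j$ followed by a $j$-descent over the record just created. We call $j$
the \emph{level} of the descent or return.
\end{definition}

Every run is a $k$-ascent, and concatenations of $j$-ascents are $j$-ascents. A
$j$-return leaves the top symbol and the registers $1,\ldots,j$ as they were.

A \emph{$j$-move} is either a single step that is not a pop of level greater
than $j$, or a return of level greater than $j$. Each $j$-move is a $j$-ascent.
A \emph{$j$-factorization} of a run is a factorization into $j$-moves.

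\begin{lemma}\label{lemma:merge}
Let $j\ge 1$. A run with a $j$-factorization is a $(j-1)$-ascent if and only if
no single step $\pop_j$ of the factorization removes a record that was in
register~$j$ at the start. In this case, we obtain a $(j-1)$-factorization by
merging each outermost matching pair of single steps $\push_j$ and $\pop_j$,
together with the moves between them, into one $j$-return.
\end{lemma}
\begin{proof}
The only $j$-moves that change register~$j$ are the single steps $\push_j$ and
$\pop_j$. Along the factorization, the register therefore behaves like an
ordinary stack, and removed records do not come back. This proves the
equivalence. If the condition holds, then each single $\pop_j$ matches an
earlier single $\push_j$. The part after the push, up to and including the pop,
consists of $j$-moves, so it is a $j$-descent over the new record. After
merging, no single $\pop_j$ remains.
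\end{proof}

The single steps of a run form a $k$-factorization. By repeated merging, every
$j$-ascent thus receives a $j$-factorization, which we call \emph{its}
$j$-factorization. We note three consequences.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:shape} Suppose two runs have $j$-factorizations with the same
single steps in the same places, and let $i<j$. If one is an $i$-ascent, then
so is the other, and the same moves are merged in both.
\item\label{f:descent} The last move in a $j$-factorization of a $j$-descent is
a single step. If one of the two runs in \ref{f:shape} is a $j$-descent and
register~$j$ initially holds the same list in both, then the other is a
$j$-descent over the same suffix.
\item\label{f:increment} The $j$-th increment of a $(j-1)$-ascent consists of
the records created by the single steps $\push_j$ of its $(j-1)$-factorization.
\end{enumerate}

We now construct congruences ${\sim_1}\subseteq\cdots\subseteq{\sim_k}$ on the
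words over $\Gamma$ and the brackets. Two configurations will be called
\emph{equivalent} if they have the same state and top symbol and, for each $i$,
their registers~$i$ are $\sim_i$-equivalent. Note that $\push_i$, applied to
equivalent configurations, appends $\sim_i$-equivalent elements. A $j$-ascent
$\rho'$ \emph{imitates} a $j$-ascent $\rho$ if
\begin{itemize}
\item both end in the same state,
\item for each $i>j$, their $i$-th increments are $\sim_i$-equivalent, and
\item $\rho'$ is silent if $\rho$ is.
\end{itemize}

\begin{lemma}\label{lemma:imitate}
There are congruences ${\sim_1}\subseteq\cdots\subseteq{\sim_k}$ of finite
index, each having $\{\lambda\}$ as a class, such that the following holds for
all equivalent configurations $c$ and $c'$.
\begin{enumerate}[label=(\alph*)]
\item\label{im:ascent} Each $0$-ascent from $c$ is imitated by a $0$-ascent
from $c'$ that ends with the same top symbol.
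\item\label{im:descent} Suppose register~$j$ holds $by$ in $c$ and $b'y'$ in
$c'$, where $b\sim_j b'$ and $y\sim_j y'$. Then each $j$-descent from $c$ over
$y$ is imitated by a $j$-descent from $c'$ over $y'$.
\item\label{im:return} Each $j$-return from $c$ is imitated by a $j$-return
from $c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $\sim_k,\ldots,\sim_1$ in this order and prove two statements along
the way. In both, $c$ and $c'$ are configurations with the same state whose
registers~$i$ are $\sim_i$-equivalent for all $i>j$.
\begin{description}
\item[$(\mathrm{A}_j)$] If $c$ and $c'$ have the same topmost $j$-stack, then
each $j$-ascent from $c$ is imitated by a $j$-ascent from $c'$ that has a
$j$-factorization with the same single steps in the same places. Both end with
the same topmost $j$-stack.
\item[$(\mathrm{D}_j)$] If the topmost $(j-1)$-stacks of $c$ and $c'$ are
$\sim_j$-equivalent and their registers~$j$ are as in \ref{im:descent}, then
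the conclusion of \ref{im:descent} holds.
\end{description}
Then \ref{im:ascent} follows from $(\mathrm{A}_0)$, and \ref{im:descent}
follows from $(\mathrm{D}_j)$ because the congruences are nested. For
\ref{im:return}, apply $\push_j$ and then \ref{im:descent}.

Let $0\le j\le k$ and suppose that $\sim_i$ has been chosen and
$(\mathrm{D}_i)$ proved for all $i>j$. To prove $(\mathrm{A}_j)$, we go through
the $j$-moves of the given run and maintain the hypothesis of
$(\mathrm{A}_j)$. A single step is applied to both configurations. If it is a
rewrite or has level at most $j$, it acts on equal $j$-stacks. If it is
$\push_i$ with $i>j$, it appends $\sim_i$-equivalent elements, since
${\sim_{i'}}\subseteq{\sim_i}$ for $j<i'<i$. An $i$-return with $i>j$ begins
with such a push, and $(\mathrm{D}_i)$ supplies the rest. Afterwards, in each
run, the topmost $i$-stack is as it was before the return, and the higher
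registers have grown by equivalent lists.

Now let $j\ge 1$. For each $i>j$, fix a representative $i$-list in every
$\sim_i$-class that contains one. Consider states $p$ and $q$ and, for each
$i>j$, a representative $r_i$ and a $\sim_i$-class $g_i$. Let $Z$ be the set of
words $b\triangleleft y\triangleleft e$ with the following property: from the
configuration with state $p$, higher registers $r_i$, register~$j$ equal to
$by$, and topmost $(j-1)$-stack $e$, there is a $j$-descent over $y$ that ends
in $q$ and has its $i$-th increment in $g_i$ for all $i>j$.

We claim that $Z$ is regular. Add a new stack symbol $\beta$, and call an
element of a register a \emph{barrier} if $\beta$ is its only symbol. Let
$\hat A$ behave like $A$, except that whenever a step $\pop_i$ exposes $\beta$,
it immediately repeats $\pop_i$ and remembers $i$ in its state until the next
step. Start $\hat A$ in the above configuration, with a barrier inserted after
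each $r_i$ and after the first element of $y$. A barrier is then present in a
register exactly when the record preceding it is, and a barrier that has no
preceding record cannot be passed. Hence, the required descent exists if and
only if $\hat A$ can reach a configuration in which
\begin{itemize}
\item the simulated state is $q$ and the remembered level is $j$, and
\item each register $i>j$ contains its barrier, and the list after it belongs
to $g_i$ once all copies of barriers are deleted.
\end{itemize}
This is a regular condition on the stack. A finite transducer can build the
starting stack of $\hat A$ from $b\triangleleft y\triangleleft e$, so
Theorem~\ref{thm:pre} proves the claim.

The same holds if we use only the silent edges of $A$. Altogether, we have
finitely many regular languages $Z$. Let $\sim_j$ be the intersection of their
syntactic congruences, the syntactic congruence of $\{\lambda\}$, and, if
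$j<k$, the congruence $\sim_{j+1}$.

It remains to prove $(\mathrm{D}_j)$. By $(\mathrm{A}_j)$ and \ref{f:descent},
we can transfer the given descent to the configuration obtained from $c$ by
replacing the registers above $j$ with their representatives. By the choice of
$\sim_j$, we can then replace $b$, $y$, and the topmost $(j-1)$-stack with
those of $c'$. Another application of $(\mathrm{A}_j)$ and \ref{f:descent}
transfers the descent to~$c'$.
\end{proof}

From now on, we fix these congruences. The \emph{class} of an $i$-list is its
$\sim_i$-class.

\section{Layouts and Schemes}\label{sec:schemes}
In this section, we divide a run into pieces to which
Lemma~\ref{lemma:imitate} applies. The runs to be divided always start in the
initial configuration.

\begin{definition}
A \emph{layout} of a run is a factorization into \emph{pieces}, each of which
is declared to be of one of the following kinds:
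\begin{itemize}
\item a \emph{step piece}, which is a single step other than a pop;
\item a $0$-ascent;
\item a $j$-descent, for some $j$, whose last step removes a record created by
a step piece. This step piece is the \emph{anchor} of the descent.
\end{itemize}
The points between pieces are called \emph{boundaries}.
\end{definition}

\begin{lemma}\label{lemma:layout}
Every factorization of a run into $h$ factors can be refined to a layout with
at most $4^kh$ pieces, in which each factor that is a single step other than a
pop is a step piece.
\end{lemma}
\begin{proof}
For $j=k,\ldots,0$, we establish the following property: every factor is a
$j$-ascent, or it is a descent of level greater than $j$ whose last step
removes a record created by a factor of length one. This is trivial for $j=k$,
and for $j=0$ it yields a layout. Suppose it holds for some $j\ge 1$.

Consider a factor that is a $j$-ascent but not a $(j-1)$-ascent. In its
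$j$-factorization, take the last single $\pop_j$ that removes a record present
in register~$j$ at the start of the factor, and cut after this step. The first
part is a $j$-descent. The second is a $(j-1)$-ascent by
Lemma~\ref{lemma:merge}. Do this for all such factors.

Now each record that is in register~$j$ between two factors belongs to the
$j$-th increment of a factor that is a $(j-1)$-ascent. This follows by
induction along the run: a $(j-1)$-ascent appends its increment, a $j$-descent
only removes records, and a descent of higher level restores the list from an
earlier point between two factors.

In particular, by \ref{f:increment}, the record removed at the end of each new
$j$-descent is created by a single step in the $(j-1)$-factorization of some
factor. We cut before and after this step. The resulting parts consist of
$(j-1)$-moves, so they are $(j-1)$-ascents. This establishes the property for
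$j-1$. Each old factor has caused at most three cuts.
\end{proof}

For a piece that is a $j$-descent, we declare the increments of levels
$1,\ldots,j$ to be empty. At each boundary of a layout, register~$i$ is then a
concatenation of nonempty $i$-th increments of earlier pieces. We call the
sequence of these pieces the \emph{support} of the register. Indeed, after a
descent of level at least $i$, the support is what it was before the anchor.
Any other piece is appended to the support if its $i$-th increment is nonempty,
and leaves the support unchanged otherwise.

\begin{definition}
The \emph{scheme} of a layout has one \emph{item} for each piece. The item
specifies the kind of the piece, its edge if it is a step piece, and the
position of its anchor if it is a descent. It also specifies the state and top
symbol at the end of the piece, the classes of its increments, and whether the
piece is silent.

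A run \emph{follows} a scheme if it has a layout with the specified data,
except that pieces specified as not silent are allowed to be silent.
\end{definition}

A scheme determines all supports, and hence the configurations at all
boundaries up to equivalence. There are $2^{O(h\log h)}$ schemes with at most
$h$ items.

\begin{lemma}\label{lemma:extend}
Let $\Sigma$ be a scheme with more than $t$ items. Each run that follows the
first $t$ items of $\Sigma$ can be extended by one piece so that it follows the
first $t+1$ items.
\end{lemma}
\begin{proof}
Take a layout whose scheme is $\Sigma$. Its configuration after $t$ pieces is
equivalent to the last configuration of the given run. If its next piece is a
step piece, apply the same edge. If it is a $0$-ascent, use
Lemma~\ref{lemma:imitate}\ref{im:ascent}. If it is a $j$-descent, split
register~$j$ in both configurations just before the record created by the
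anchor. The corresponding parts are concatenations of equivalent increments, so
Lemma~\ref{lemma:imitate}\ref{im:descent} applies. In both runs, the descent
restores the top symbol from before the anchor, so these symbols agree.
\end{proof}

\section{Cones}\label{sec:cones}
Lemma~\ref{lemma:extend} gives no control over the word read by a piece that is
neither silent nor a step piece. To obtain such control, we reproduce exactly
those parts of the run on which the piece depends. Throughout this section, let
$k\ge 2$ and fix an integer $R\ge 1$. A layout is \emph{short} if each piece
has at most $R$ steps.

If a piece is an $(i-1)$-ascent, where $1\le i\le k+1$, its \emph{$i$-spine}
consists of the single steps of its $(i-1)$-factorization. The $i$-spine
contains only pops of level less than $i$, it creates the $i$-th increment, and
it is contained in the $(i+1)$-spine. The $(k+1)$-spine is the whole piece.
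Note that a piece with a nonempty $i$-th increment is an $(i-1)$-ascent.

\begin{definition}
The \emph{cone} of a piece $P$ is the smallest set $\Cone$ of pairs, each
consisting of a piece and a number, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item $(P,k+1)\in\Cone$.
\item\label{cone:top} If $P$ is a $k$-descent, then $(P',k)\in\Cone$ for each
$P'$ that is removed by $P$ from the support of register~$k$.
\item\label{cone:lower} If $(P',i)\in\Cone$ and $1\le j<\min(i,k)$, then
$(P'',j)\in\Cone$ for each of the last $kR$ pieces $P''$ in the support of
register~$j$ at the start of $P'$ (for all of them, if there are fewer).
\end{enumerate}
The number of pieces $P'$ in \ref{cone:top} is the \emph{weight} of $P$. It is
zero if $P$ is not a $k$-descent.
\end{definition}

Cones and weights are determined by the scheme. Records of level $k$ never come
back, so the weights in a layout with $h$ pieces add up to at most $h$.

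We say that a record of level $j$ \emph{has rank $i$} if $j\le i$ and it is
created on the $i$-spine of some $P'$ with $(P',i)\in\Cone$. A record may have
several ranks. A \emph{cone record} is a record that has some rank.

\begin{lemma}\label{lemma:cone}
The cone $\Cone$ of a piece $P$ of weight $w$ has $O((w+1)R^{k-1})$ elements.
If the layout is short and $(P',i)\in\Cone$, then every pop on the $i$-spine of
$P'$ removes a cone record.
\end{lemma}
\begin{proof}
By induction on $i\le k$, a pair $(P',i)$ generates $O(R^{i-1})$ pairs through
rule~\ref{cone:lower}. The pair $(P,k+1)$ directly yields $w$ pairs with second
component $k$ and $O(R)$ pairs with smaller second component. This gives the
size bound.

For the second assertion, let $(P',i)\in\Cone$. Call a record \emph{good} if it
has a rank less than $i$ or is created on the $i$-spine of $P'$. We prove the
following claim by induction on $i$ and, for fixed $i$, along the piece.
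\begin{quote}
Consider a point between moves of the $(i-1)$-factorization of $P'$ that is
preceded by $t$ steps of the $i$-spine. For each $j<\min(i,k)$, the last
$(k-i+2)R-t$ records in register~$j$ (all of them, if there are fewer) are good.
\end{quote}
There is nothing to show for $i=1$. For $i\ge 2$, the claim holds at the start
of $P'$ by rule~\ref{cone:lower}. It is preserved by rewrites and pushes, and
also by returns, since these have level at least $i$.

Consider a step $\pop_{j'}$ on the spine, so that $j'<i$. The removed record
$r$ is good. If $j'<k$, this follows from the claim, because $(k-i+2)R\ge R>t$.
If $j'=k$, then $P'=P$ and $i=k+1$, and $r$ is either created in $P$ or has
rank $k$ by rule~\ref{cone:top}. In either case, $r$ is a cone record.

The pop shortens register~$j'$ by one record, which the claim allows. It also
resets each register $j<j'$ to its value at the creation of $r$. If $r$ was
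created on the present spine, the claim for that earlier point suffices.
Otherwise, $r$ has a rank $i'$ with $j'\le i'<i$. By the claim for $i'$, the
last
\[ (k-i'+2)R-R\ge (k-i+2)R \]
records of the restored list have a rank at most $i'$, so they are good.
\end{proof}

A piece $P'$ that occurs in the cone of $P$ is a \emph{cone piece}. Its
\emph{depth} is the largest $i$ with $(P',i)\in\Cone$. We now describe the cone
without reference to the rest of the layout.

\begin{definition}
The \emph{profile} of $P$ lists the cone pieces in the order of the run, so
that $P$ comes last. For each cone piece, it gives its depth, its item, the
equivalence class of its starting configuration, and the last piece in the
support of each register at its start. Here, references to pieces, including
anchors, are replaced by positions in this list, or by $*$ if there is no such
cone piece.
\end{definition}

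The profile is determined by the scheme. There are $2^{O(z\log z)}$ profiles
that list at most $z$ pieces.

\begin{lemma}[Transplantation]\label{lemma:transplant}
Let $P$ be a piece in a short layout of a run $\rho$. Let $\Sigma$ be a scheme
in which the piece at position $t$ has the same profile as $P$. Then there is a
run that follows $\Sigma$ and whose $t$-th piece reads the same word as $P$.
\end{lemma}
\begin{proof}
The common profile gives an order-preserving bijection between the cone pieces
of $P$ and those of position $t$ in $\Sigma$. We build the new run piece by
piece. Outside the cone, we use Lemma~\ref{lemma:extend}. At a position that
corresponds to a cone piece $P'$ of $\rho$ of depth $i$, we \emph{replay} the
$(i-1)$-factorization of $P'$: we copy each single step and imitate each
return. When a copied step creates a cone record $r$ in $\rho$, we call the
record that it creates in the new run the \emph{twin} of $r$.

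We maintain the following invariant between the moves of each replay.
\begin{enumerate}[label=(I\arabic*)]
\item\label{inv:equiv} The configurations of $\rho$ and of the new run are equivalent.
\item\label{inv:twin} For each register $j\le i$: if its last record in $\rho$
is a cone record, then its last record in the new run is the twin of that
record.
\end{enumerate}

At the start of the replay, \ref{inv:equiv} holds because the new run has
followed $\Sigma$ so far and the profile specifies the class of the starting
configuration. For \ref{inv:twin}, let the last record in register~$j$ of
$\rho$ be a cone record. It is the last record in the $j$-th increment of the
last piece $P''$ of the support, so $P''$ is a cone piece of depth at least
$j$. By the profile, the support in the new run ends with the replay of $P''$.
By \ref{f:shape} and \ref{f:increment}, the $j$-th increment of this replay
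consists of the twins of the records in the $j$-th increment of $P''$. This
proves \ref{inv:twin}.

Rewrites and pushes can be copied because of \ref{inv:equiv}, and they preserve
the invariant. A return can be imitated by
Lemma~\ref{lemma:imitate}\ref{im:return}. Its level is at least $i$, so it
leaves the top symbol and the registers up to $i$ unchanged, and it extends the
others by equivalent lists.

Now consider a single step $\pop_j$, so that $j<i$. By Lemma~\ref{lemma:cone},
it removes a cone record $r$ in $\rho$. By \ref{inv:twin}, it can be copied and
removes the twin of $r$. In each run, the top symbol and the registers
$1,\ldots,j$ revert to their values just before $r$, or its twin, was created.
These are corresponding points in the replay of a piece of depth at least $j$,
where the invariant held. The other registers do not change. Hence, the
invariant is preserved.

Next, we check that the replay of $P'$ agrees with the item in $\Sigma$. By the
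profile, this item is that of $P'$, up to the position of the anchor. A step
piece is simply copied. Otherwise, $P'$ is a $j$-descent or, with $j=0$, a
$0$-ascent, and $j<i$. By \ref{f:shape}, the replay is a $j$-ascent. It is
silent if $P'$ is, and by \ref{inv:equiv} it ends with the right state and top
symbol. Its increments of levels $j+1,\ldots,i$ consist of records created by
the same single steps as in $P'$, by \ref{f:shape} and \ref{f:increment}. The
registers above $i$ are only extended, move by move, by lists equivalent to
those in $P'$. Thus, all increments have the right classes.

If $P'$ is a descent, then its last step lies on the $i$-spine and so removes a
cone record. Its anchor is therefore a cone piece, and the last step of the
replay removes the twin, which is created by the corresponding step piece of
the new run. By the profile, this is the anchor that $\Sigma$ prescribes. Since
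the twin is not created within the replay, it was in register~$j$ at the start.
Hence, the replay is a $j$-descent with the right anchor.

Finally, $P$ has depth $k+1$. All its steps are therefore copied, and its
replay reads the same word.
\end{proof}

\section{Silent Transitions}\label{sec:silent}
We now prove the results stated in Section~\ref{sec:results}, beginning with
the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A$ be an automaton of order $k\ge 2$ that accepts $D$, and put
$\kappa=7\cdot 4^k$. Let $n$ be a sufficiently large power of two, and let
\[ \ell=2\log n,\qquad H=n\ell,\qquad B=\beta\log n,\qquad N=BH,\qquad
R=\lfloor\varepsilon n^{1/(k-1)}\rfloor. \]
The small constant $\varepsilon\in(0,1)$ and the large integer $\beta$ depend
only on $A$ and are chosen below. Short layouts, cones, and profiles refer to
this $R$. We will find a word in $D$ with $n$ dictionary entries and $N$
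queries that has no accepting run of at most $RH$ steps.

\emph{Choosing the dictionary.}
For a profile $\Pi$, let $U(\Pi)$ be the set of those $u\in\{0,1\}^\ell$ for
which $\#u\#$ is a factor of the word read by a piece with profile $\Pi$ in a
short layout of some run of $A$. Call a piece \emph{light} if its weight is at
most $4\kappa$. By Lemma~\ref{lemma:cone}, the profile of a light piece lists
$O(R^{k-1})=O(\varepsilon n)$ pieces. We can therefore choose $\varepsilon$ so
that light pieces have fewer than $n^{n/2}$ profiles altogether.

Choose an $n$-element subset $W$ of $\{0,1\}^\ell$ uniformly at random. There
are $n^2$ words to choose from, so a fixed set with at least $n/2$ elements is
contained in $W$ with probability at most $n^{-n/2}$. Hence, there is a $W$
such that, for every profile $\Pi$ of a light piece,
\begin{equation}\label{eq:capacity}
U(\Pi)\subseteq W\quad\text{implies}\quad |U(\Pi)|<n/2.
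\end{equation}
Let $x$ be a table that lists each word of $W$ once. The language $D$ contains
the $n^N$ words
\begin{equation}\label{eq:words}
x\,\$\,\#u_1\#u_2\#\cdots\#u_N\#,\qquad u_1,\ldots,u_N\in W.
\end{equation}
They all have the same length $m_n=\Theta(n(\log n)^3)$. Suppose that each of
them has an accepting run with at most $RH$ steps, and fix one such run for
each word.

\emph{Cutting the runs.}
We cut each of these runs
\begin{itemize}
\item before and after every step that reads a letter of $x\$$,
\item after every $R$-th step, and
\item after the step that reads the $\#$ following every $B$-th query.
\end{itemize}
Since $|x\$|\le 2H$, this yields at most $7H$ factors. By
Lemma~\ref{lemma:layout}, we can refine them to a short layout with
$h\le\kappa H$ pieces. The letters of $x\$$ are read by step pieces, and all
other pieces before the one that reads $\$$ are silent.

Call a position $i\in\{1,\ldots,N\}$ \emph{covered} if the factor $\#u_i\#$ at
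this position is read within a single light piece. Each boundary splits at most
one of these factors, so at most $h\le N/4$ of them are split. The weights add
up to at most $h$, so at most $h/(4\kappa)\le H/4$ pieces are not light. Each
of these reads at most $B$ complete factors. Hence, at least $N/2$ positions
are covered.

The \emph{signature} of a word in \eqref{eq:words} consists of the scheme of
its layout and the number of letters read by each piece. As $h$ and $m_n$ are
at most $n^2$, there are at most $2^{cH\log n}=2^{cN/\beta}$ signatures, for a
constant $c$ that does not depend on $\beta$. We choose $\beta\ge 4c$, so that
there are at most $2^{N/4}$ signatures.

\emph{Counting the words with a given signature.}
Fix a signature, with scheme $\Sigma$. It determines the covered positions and,
for each covered position $i$, the piece that reads $\#u_i\#$ and the profile
$\Pi_i$ of this piece. By definition, $u_i\in U(\Pi_i)$.

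We claim that $U(\Pi_i)\subseteq W$. Let $u\in U(\Pi_i)$. By
Lemma~\ref{lemma:transplant}, there is a run that follows $\Sigma$ and in which
the piece in question reads a word with the factor $\#u\#$. This run is
accepting, since $\Sigma$ specifies its last state. It begins by reading
$x\$$, since the pieces up to this point are step pieces with prescribed edges
or are silent. Thus, it accepts a word $x\$y$ in which $\#u\#$ is a factor
of~$y$. This word belongs to $D$, so $u\in W$, which proves the claim.

By \eqref{eq:capacity}, the signature leaves fewer than $n/2$ possibilities for
each covered query. It therefore belongs to at most $n^N2^{-N/2}$ of the words
in \eqref{eq:words}. Summing over all signatures gives $n^N\le n^N2^{-N/4}$, a
contradiction.

We have shown that $\tim_A(m_n)>RH=\Omega(n^{k/(k-1)}\log n)$. Given a large
$m$, take the largest power of two $n$ with $m_n\le m$. Then
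$n=\Theta(m/(\log m)^3)$, and the theorem follows because $3k/(k-1)-1\le 5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
The implications from (1) to (2) and from (2) to (3) are immediate, and the
Greibach normal form \cite{Greibach1965} shows that (4) implies (1). If
$k\ge 2$, then $D\in\PDAl{k}$. By Theorem~\ref{thm:lower}, no automaton of any
order accepts $D$ in linear time. Hence, (3) implies (4).
\end{proof}

For the upper bound, we let an automaton guess a scheme. Every piece then costs
a constant number of steps, except that a descent has to find its anchor. The
additional levels of the automaton speed up this search.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A$ be an automaton of order $k$. Put $d_j=d$ for $j<k$ and $d_k=1$. We
construct an automaton $A'$ whose registers are indexed by the pairs $(j,e)$
with $1\le j\le k$ and $1\le e\le d_j$, in lexicographic order. Its order is
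$d(k-1)+1$.

The automaton $A'$ simulates, piece by piece, a layout of a run of $A$ in which
only step pieces read letters. Call a record of $A$ \emph{explicit} if it is
created by a step piece. To each explicit record of level $j$, the automaton
$A'$ nondeterministically assigns a \emph{grade} $e\in\{1,\ldots,d_j\}$. At
each boundary, register $(j,e)$ of $A'$ holds one record for each explicit
record of grade $e$ in register~$j$ of $A$, in the same order.

An explicit record in register~$j$ is \emph{visible} if all later explicit
records in this register have smaller grades. Thus, at most one record of each
grade is visible. The \emph{summary} of register~$j$ consists of the class of
the register and, for each visible record, its grade and the class of the
suffix of the register that begins with it. There are finitely many summaries.
Since $\sim_j$ is a congruence, a summary can be updated when we append a list
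of known class without explicit records, or an explicit record of known class
and grade.

In its state, $A'$ keeps the state and the top symbol of $A$ and the summaries
of all registers. It simulates the pieces as follows.
\begin{itemize}
\item For a step piece, $A'$ reads the same input and updates its state. If the
operation is $\push_j$, it first chooses a grade $e$, writes the top symbol of
$A$ and the summaries of the registers $1,\ldots,j$ into its own top symbol,
and performs $\push_{(j,e)}$. The class of the new record is determined by the
top symbol of $A$ and the classes of the lower registers.
\item For a $0$-ascent, $A'$ chooses an end state, an end symbol, and classes
of increments that occur for some silent $0$-ascent from a configuration
equivalent to the current one. It updates its state accordingly.
\item For a $j$-descent, $A'$ remembers the class of the current configuration
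and performs one or more \emph{jumps}. A jump chooses a visible record in
register~$j$, say of grade $e$, performs $\pop_{(j,e)}$, and reloads the top
symbol of $A$ and the summaries of the registers $1,\ldots,j$ from the exposed
symbol. Because the record was visible, the registers $(j,e')$ with $e'>e$
contain no later records. Hence, all registers $(j',e')$ with $j'\le j$ are now
as they were before this record was pushed.

By multiplying the suffix classes used in its jumps, $A'$ obtains the class of
the list $y$ that it has jumped over. The last summary gives the class of the
remaining list $b$. Finally, $A'$ chooses an end state and classes of
increments that occur for some silent $j$-descent with these classes of the
starting configuration, of $b$, and of $y$. It updates its state accordingly.
\end{itemize}
All these choices come from finite tables. The automaton $A'$ accepts at a
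boundary if the simulated state is final. By
Lemma~\ref{lemma:imitate}\ref{im:ascent} and \ref{im:descent}, each simulated
piece can be realized by $A$ from the configuration realized so far. Hence,
every word accepted by $A'$ is accepted by $A$.

Conversely, take an accepting run of $A$ on a word of length $m$, and cut
before and after every step that reads a letter. Lemma~\ref{lemma:layout}
yields a layout with $h=O(m+1)$ pieces in which only step pieces read letters.
Let $s=\max(2,\lceil h^{1/d}\rceil)$. Number the explicit records in each
register $1,2,\ldots$ from the bottom. The number of a record never changes and
is at most $h\le s^d$. We give a record of level $j$ the largest grade
$e\le d_j$ such that $s^{e-1}$ divides its number.

Consider a descent of level $j<k$ whose anchor created the record numbered $i$.
For $e=d,\ldots,1$ in turn, $A'$ does the following. As long as some remaining
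record has a number that is at least $i$ and divisible by $s^{e-1}$, it jumps
to the last such record. If $e<d$, the earlier rounds have removed all numbers
that are at least $i$ and divisible by $s^e$. Hence, the chosen record has
grade $e$ and is visible, and each round takes at most $s$ jumps. In the end,
exactly the records numbered $i$ and above have been removed, using at most
$ds$ jumps.

Descents of level $k$ remove explicit records one at a time. These records
never come back, so this takes at most $h$ jumps in the entire run. Altogether,
$A'$ accepts after $O(hds)=O((m+1)^{1+1/d})$ steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indexed}]
The indexed languages are those in $\PDAl{2}$. Theorem~\ref{thm:upper}, applied
to order~$2$ with $d=k-1$, gives an automaton of order $k$ that runs in time
$O(m^{k/(k-1)})$. Theorem~\ref{thm:lower} shows that no smaller exponent is
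possible for $D$.
\end{proof}

\end{document}
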